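# Equivariant Plateau Problems from a Single Cut

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be a closed, negatively curved three-manifold and let $\Sigma$ be a closed orientable surface of genus at least two. Smith proved that every non-elementary, liftable homomorphism $\pi_1(\Sigma)\to\pi_1(M)$ admits an equivariant local homeomorphism from $\tilde\Sigma$ to $\partial_\infty\tilde M$. We give a short proof which uses neither Schottky groups nor a trouser decomposition. The surface is cut along one curve, the map is built over a single ideal polygon, and the cut is closed once two integers have been made equal.

**Key Words:** Plateau problem, negative curvature, ideal triangulations, grafting

**AMS Subject Classification:** 57M50 (30F40)

## 1 - Introduction.

This paper gives an elementary proof of Smith's existence theorem for equivariant Plateau problems.

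Let $M$ be a closed three-dimensional Riemannian manifold of strictly negative sectional curvature. The ideal boundary $S=\partial_\infty\tilde M$ of its universal cover is a topological sphere on which $\pi_1(M)$ acts by homeomorphisms. Let $\Sigma$ be a closed orientable surface of genus $g\geq2$, write $\Pi=\pi_1(\Sigma)$, and let $\theta:\Pi\to\pi_1(M)$ be a homomorphism. We fix base points, orient $\Sigma$ and $S$, and let all groups act on the left.

**Definition 1.1**

*A **$\theta$-equivariant Plateau problem** is a local homeomorphism $\varphi:\tilde\Sigma\to S$ satisfying $\varphi\circ a=\theta(a)\circ\varphi$ for every $a\in\Pi$.*

We call $\theta$ **non-elementary** if its image fixes no point of $\tilde M\cup S$. We say that $\theta$ **lifts** if the action it induces on $S$ comes from a homomorphism $\hat\theta:\Pi\to\widetilde{\mathrm{Homeo}}_0(S)$, where the target is the universal covering group of the identity component of $\mathrm{Homeo}(S)$. In that case $\theta(\Pi)$ preserves the orientation of $S$.

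In constant curvature, an equivariant Plateau problem is the developing map of a complex projective structure, and existence is settled by [7]:

**Theorem 1.2 [Gallo, Kapovich, Marden, 2000]**

*For hyperbolic $M$, the homomorphisms which admit an equivariant Plateau problem are exactly the non-elementary ones which lift.*

Our purpose is to reprove the extension to variable curvature, which is the main result (Theorem 1.4) of [11]:

**Theorem 1.3 [Smith, 2006]**

*Let $M$ be a closed three-manifold of strictly negative sectional curvature, and let $\Sigma$ be a closed orientable surface of genus at least two. Every non-elementary homomorphism $\theta:\pi_1(\Sigma)\to\pi_1(M)$ which lifts admits a $\theta$-equivariant Plateau problem.*

Smith goes on to deduce that $\theta$ is induced by a locally convex immersion of $\Sigma$ in $M$. That deduction uses only the statement of Theorem 1.3, and we do not revisit it.

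The proof in [11] follows that of [7]. Successive Dehn twists produce a decomposition of $\Sigma$ into trousers with Schottky holonomy. The Schottky actions are then classified up to conjugacy, their invariant domains are analysed by means of braids, and the pieces are assembled by the glueing procedure of [7]. Alternatively, Perelman's hyperbolisation theorem reduces Theorem 1.3 to Theorem 1.2, but this route needs both the Ricci flow and the Schottky decomposition of [7].

The present proof needs only standard facts about axes of isometries and about surfaces. We cut $\Sigma$ along any non-separating simple closed curve with non-trivial holonomy, and assign one fixed point of this holonomy to each side of the cut. With this choice, the standard polygon of the cut surface automatically has distinct values at adjacent vertices. Filling it with triangles and bigons gives a local homeomorphism which is an exponential map at each of the two ends, described by an integer $n_+$ or $n_-$. Either integer may be increased by $2$ at will, the lifting forces $n_+\equiv n_-$ modulo $2$, and the ends can be joined when $n_+=n_-$.

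Several of the ingredients are borrowed. The closest earlier work is that of Gupta [9] and Faraco–Gupta [5, §3]. Following Thurston, they build projective structures on punctured surfaces from triangles and bigons, using the framings of Fock–Goncharov [6] and the triangulations of Allegretti–Bridgeland [1, Theorem 9.1]. Adding turns to a bigon and inserting an annulus are forms of grafting (see [7] and [8]), and half-infinite cylinders on the two sides of a closed curve appear in Baba's work [2]. The use of triples of points to detect the lifting comes from [11], and our parity argument is a familiar one for spin structures (see [10]). What we add is the reduction of the closed case to a single cut, together with the matching of its two ends. No theorem of these papers is used below.

Section 2 constructs the triangulation. Section 3 constructs the local homeomorphism over the cut surface. Section 4 closes the cut and proves Theorem 1.3.

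## 2 - The Ideal Triangulation.

### *2.1 Introduction.*

From now on, $\theta$ satisfies the hypotheses of Theorem 1.3. The group $\Pi$ is generated by classes of non-separating simple closed curves. We may therefore choose such a curve $C$, oriented, and a lift $\tilde C\subset\tilde\Sigma$, so that the positive generator $c$ of the stabiliser of $\tilde C$ satisfies
$$\gamma:=\theta(c)\neq\mathrm{Id}.$$
Let $x_+$ and $x_-$ be respectively the repelling and attracting fixed points of $\gamma$ in $S$.

Let $Y=\Sigma\setminus C$, and let $\tilde Y$ be its full preimage in $\tilde\Sigma$. We view $Y$ as a closed surface of genus $g-1$ with two punctures: $p_+$, corresponding to the right side of $C$, and $p_-$, corresponding to the left side.

A **vertex** of $\tilde Y$ is a lift of $C$ together with one of its sides. It is **positive** for the right side and **negative** for the left. Let $v_+$ and $v_-$ be the two vertices given by $\tilde C$. Each has stabiliser $\langle c\rangle$, and every vertex is a translate of exactly one of them. We thus obtain an equivariant map $f$ from the set of vertices to $S$ by setting
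$$f(av_\pm)=\theta(a)x_\pm\qquad(a\in\Pi).$$

An **ideal triangulation** of $Y$ is a decomposition into triangles by disjoint arcs running between punctures. It lifts to $\tilde Y$, and each corner of a lifted triangle runs out to a vertex. The result of this section is:

**Lemma 2.1**

*There is an ideal triangulation of $Y$ such that:*

*(i) $f$ takes three distinct values at the vertices of each lifted triangle, and*

*(ii) some edge joins $p_+$ to itself, and some edge joins $p_-$ to itself.*

We first record what is needed about isometries and about polygons, and then prove the lemma.

### *2.2 Hyperbolic Isometries.*

We use the following standard facts (see [3]). Each non-trivial element of $\pi_1(M)$ translates a geodesic of $\tilde M$, its axis, whose two endpoints are its only fixed points in $S$. The group it generates acts freely, properly discontinuously and cocompactly on the complement of these points. Finally, the fixed point sets of two non-trivial elements are equal or disjoint.

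**Lemma 2.2**

*(i) If $\alpha\in\pi_1(M)$ sends one of the points $x_\pm$ into $\{x_+,x_-\}$, then it fixes both.*

*(ii) There is an orientation preserving homeomorphism $z:S\to\hat{\mathbb C}$ such that $z\circ\gamma=e\cdot z$, where $e=\exp(1)$. In particular, $z(x_+)=0$ and $z(x_-)=\infty$.*

**Proof:** (i) The elements $\gamma$ and $\alpha\gamma\alpha^{-1}$ share one fixed point, and hence both. Thus $\alpha$ preserves $\{x_+,x_-\}$, and $\alpha^2$ fixes both points. If $\alpha$ is non-trivial, it has the same axis as $\alpha^2$, so it fixes them too.

(ii) This is classical, and goes back to Kerékjártó. The quotient $(S\setminus\{x_\pm\})/\langle\gamma\rangle$ is a closed orientable surface whose fundamental group is an extension of $\mathbb Z$ by $\mathbb Z$, so it is a torus. Any two epimorphisms $\mathbb Z^2\to\mathbb Z$ differ by an automorphism of $\mathbb Z^2$. Some homeomorphism of this torus onto $\mathbb C^*/e^{\mathbb Z}$ therefore lifts to a conjugacy between $\gamma$ and multiplication by $e$. Extend the conjugacy over the two ends, and compose with complex conjugation if it reverses orientation. $\square$

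### *2.3 Coloured Polygons.*

Suppose that the vertices of a polygon are coloured, with adjacent vertices receiving different colours. Call a vertex **removable** if its two neighbours have different colours.

**Lemma 2.3**

*If at least three colours occur, then the polygon can be cut along diagonals into triangles, each having three different colours.*

**Proof:** If some colour occurs only once, draw all the diagonals from that vertex. Otherwise, choose a removable vertex. One exists, since the colours do not simply alternate between two values. Cut it off along the diagonal joining its neighbours. The smaller polygon carries the same set of colours and its adjacent vertices still differ, so we conclude by induction. $\square$

### *2.4 Triangulating the Cut Surface.*

**Proof of Lemma 2.1:** Identifying the opposite sides of a regular $(4g-2)$-gon by translations gives a closed surface of genus $g-1$. The corners fall into two classes, which alternate around the polygon. We take this as our model of $Y$, the two classes being $p_+$ and $p_-$. Let $P$ be a lift of the polygon to $\tilde Y$, and colour its vertices by $f$.

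*A positive vertex and a negative vertex never have the same colour.* Indeed, by Lemma 2.2(i), no element of $\pi_1(M)$ sends $x_+$ to $x_-$.

*The positive vertices of $P$ do not all have the same colour.* Suppose that they do. After translating $P$, we may assume that $v_+$ is one of them, so that this colour is $x_+$. Let $H\subset\Pi$ be the stabiliser of the component of $\tilde Y$ containing $P$. It is generated by the side pairings of $P$, each of which sends some positive vertex of $P$ to a positive vertex of $P$. Hence $\theta(H)$ fixes $x_+$. Now let $bv_-$ be a negative vertex of $P$. By van Kampen's theorem, $H$ and $b$ generate $\Pi$. The element $bcb^{-1}$ fixes $bv_-$ and so belongs to $H$, which shows that $\gamma$ fixes $\theta(b)^{-1}x_+$. By Lemma 2.2(i), $\theta(b)$ also fixes $x_+$. Thus $\theta$ is elementary, a contradiction. The same argument applies to the negative vertices.

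A non-constant cyclic sequence changes value at least twice, so $P$ has at least two removable vertices of each sign. Since $P$ has at least six sides, two distinct vertices have at most one common neighbour. We can therefore choose two removable vertices of opposite signs which are not adjacent.

Cut both of them off. The two diagonals used are the edges required in (ii), and each of the two triangles removed has three colours. The remaining polygon contains the four endpoints of these diagonals, which have four different colours. Lemma 2.3 completes the triangulation. $\square$

## 3 - The Local Homeomorphism Over the Cut Surface.

### *3.1 Introduction.*

We fix the triangulation of Lemma 2.1 and the coordinate $z$ of Lemma 2.2. The maps we construct have the following form near the punctures.

**Definition 3.1**

*Let $n_+$ and $n_-$ be positive integers, and put $\tau_\pm=1+2\pi in_\pm$. A $\theta$-equivariant local homeomorphism $\varphi:\tilde Y\to S$ has **type** $(n_+,n_-)$ if there are disjoint punctured discs $N_\pm$ about $p_\pm$, with lifts $\tilde N_\pm$ at $v_\pm$, a number $R$, and homeomorphisms*
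$$w_\pm:\tilde N_\pm\to\{w\in\mathbb C:\ \pm\operatorname{Im}w>R-1\}$$
*such that $\pm\operatorname{Im}w_\pm\to+\infty$ at $p_\pm$, and*
$$w_\pm\circ c=w_\pm+1,\qquad z\circ\varphi=\exp(\tau_\pm w_\pm).\tag{1}$$

**Lemma 3.2**

*There are positive integers $m_+$ and $m_-$ such that a map of type $(m_++2k_+,\,m_-+2k_-)$ exists for all integers $k_+,k_-\geq0$.*

We define the map on each cell in the second part of this section, and examine its ends in the third.

### *3.2 Triangles and Bigons.*

Put $z_+=z$ and $z_-=1/z$. For a vertex $v=av_\pm$, put $z_v=z_\pm\circ\theta(a)^{-1}$. This is an orientation preserving coordinate on $S$ which vanishes at $f(v)$. A different choice of $a$ multiplies it by a positive constant, which affects none of the definitions below.

Thicken every edge of the triangulation into a bigon with the same endpoints. Then $\tilde Y$ is divided into **cells**, permuted freely by $\Pi$, and each side separates a triangle from a bigon. For a cell $D$, let $\bar D$ be the closed disc obtained by adding its two or three vertices. We call a continuous map $\psi:\bar D\to S$ **admissible** if:

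(a) it agrees with $f$ at the vertices, is injective on each closed side, and is locally an orientation preserving embedding away from the vertices; and

(b) each vertex $v$ has a punctured neighbourhood in $\bar D$, called a **corner**, which a branch of $\log(z_v\circ\psi)$ maps homeomorphically onto a half-strip
$$\{\lambda\in\mathbb C:\ \operatorname{Re}\lambda\leq r,\ \ y\leq\operatorname{Im}\lambda\leq y'\},$$
the two sides at $v$ going to the horizontal edges.

The positive number $y'-y$ is the **angle** of $\psi$ at $v$. Admissibility and angles are preserved when $\psi$ is replaced by $\theta(a)\circ\psi\circ a^{-1}$.

We recall a standard consequence of the Schoenflies theorem: an orientation preserving embedding into $S$ of a finite disjoint union of closed round discs in $\hat{\mathbb C}$ extends to a homeomorphism $\hat{\mathbb C}\to S$.

**Proposition 3.3**

*(i) Every triangle carries an admissible map.*

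*(ii) Suppose that admissible maps are given on the two triangles adjacent to a bigon. For every sufficiently large integer $k$, their boundary values extend to an admissible map $\psi_k$ of the bigon. Both angles of $\psi_k$ increase by $2\pi$ when $k$ increases by $1$.*

**Proof:** (i) Identify $\bar D$, preserving orientation, with a Euclidean triangle in $\mathbb C$, and let $\zeta_v$ be the position of the vertex $v$. The three points $f(v)$ are distinct, so the maps $\zeta\mapsto z_v^{-1}(\zeta-\zeta_v)$ embed small discs about the $\zeta_v$ disjointly in $S$. Extend them to a homeomorphism $\hat{\mathbb C}\to S$, and restrict to $\bar D$.

(ii) Let $u$ and $v$ be the vertices of the bigon $D$. Since $f(u)\neq f(v)$, there is a homeomorphism $h:\hat{\mathbb C}\to S$ with $z_u(h(\zeta))=\zeta$ near $0$ and $z_v(h(\zeta))=1/\zeta$ near $\infty$. The map
$$h\circ\exp:\mathbb C\to S\setminus\{f(u),f(v)\}$$
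is a universal covering. Lift the given maps of the two sides of $D$, obtaining embedded lines $L_0,L_1\subset\mathbb C$. Here $L_0$ comes from the side which has $D$ on its left when traversed from $u$ to $v$.

By (b), each line agrees outside a compact set with two horizontal half-lines, one in each direction. In particular, its imaginary part is bounded. For large $k$, the line $L_1+2\pi ik$ therefore lies entirely above $L_0$. By the Schoenflies theorem, the region between these two lines becomes a closed disc when the two points $\operatorname{Re}=\pm\infty$ are added. The lifts define an orientation preserving homeomorphism from $\partial\bar D$ to the boundary of this disc. Extend it to a homeomorphism of discs, and compose with $h\circ\exp$ to obtain $\psi_k$.

The two ends of the region are horizontal half-strips, so $\psi_k$ is admissible. Its angles are the widths of these half-strips, and each grows by $2\pi$ with $k$. $\square$

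### *3.3 The Two Ends.*

**Proof of Lemma 3.2:** Apply Proposition 3.3(i) to one triangle in each $\Pi$-orbit, and extend by equivariance. Then do the same for the bigons, using Proposition 3.3(ii). This gives a continuous equivariant map $\varphi:\tilde Y\to S$.

Near a point of a side, the two adjacent cells are both embedded with their orientations preserved. They are therefore sent to opposite sides of the image arc, which we may take to be straight by the Schoenflies theorem. Hence $\varphi$ is locally injective everywhere, and so it is a local homeomorphism by invariance of domain.

Fix a sign. Choose the corners at $v_\pm$ small and $c$-invariantly, so that their union $W$ is the lift of a punctured neighbourhood of $p_\pm$. In anticlockwise order they form a bi-infinite sequence. The element $c^{\pm1}$ shifts this sequence forwards by one period, because a curve running parallel to $C$ has $p_+$ on its left if it lies to the right of $C$, and has $p_-$ on its right otherwise.

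Choose the branches of $\log(z_\pm\circ\varphi)$ so that they agree along the common sides of consecutive corners. Since $\varphi$ preserves orientation, each half-strip then lies directly above the preceding one. The branches thus combine into a homeomorphism $\lambda_\pm$ of $W$ onto a stack of half-strips. The relation $z_\pm\circ\gamma^{\pm1}=e\cdot z_\pm$ and the connectedness of $W$ give
$$\lambda_\pm\circ c^{\pm1}=\lambda_\pm+\tau_\pm,\qquad\tau_\pm=1+2\pi in_\pm,$$
for some integer $n_\pm$. Comparing imaginary parts shows that $2\pi n_\pm$ is the sum of the angles at $p_\pm$. In particular, $n_\pm>0$.

The stack contains $\{\operatorname{Re}\lambda\leq r,\ 0\leq\operatorname{Im}\lambda\leq2\pi n_\pm\}$ for some $r$, and it is invariant under translation by $\tau_\pm$. For large $R$ it therefore contains the half-plane $\{\operatorname{Im}(\lambda/\tau_\pm)>R-1\}$. Moreover, $\operatorname{Im}(\lambda/\tau_\pm)\to+\infty$ along each half-strip, so the preimage $\tilde N_\pm$ of this half-plane covers a punctured disc about $p_\pm$. The maps $w_\pm=\pm\lambda_\pm/\tau_\pm$ satisfy (1), and $\varphi$ has type $(n_+,n_-)$.

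Finally, by Lemma 2.1(ii), some bigon of $Y$ has both of its corners at $p_+$. Increasing its parameter $k$ by $1$ adds $2$ to $n_+$ and leaves $n_-$ unchanged. Another bigon does the same with the signs exchanged. $\square$

## 4 - Closing the Cut.

### *4.1 Introduction.*

Let $\varphi$ be a map of type $(n_+,n_-)$. The lines $\tilde C_\pm=\{\operatorname{Im}w_\pm=\pm R\}$ project to simple closed curves $C_\pm$, one on each side of $C$. These curves divide $\Sigma$ into a compact annulus $A$ containing $C$ and a compact surface $Y_0$ with $\chi(Y_0)=2-2g$. We write $\tilde Y_0$ for the full preimage of $Y_0$, and $\tilde A$ for the lift of $A$ containing $\tilde C$.

Two statements remain to be proved.

**Proposition 4.1**

*The integers $n_+$ and $n_-$ have the same parity.*

**Proposition 4.2**

*If $n_+=n_-$, then the restriction of $\varphi$ to $\tilde Y_0$ extends to a $\theta$-equivariant Plateau problem.*

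We prove them in turn, and then deduce Theorem 1.3.

### *4.2 The Parity.*

Identify $S$ with $\hat{\mathbb C}$ by means of $z$, and let $T$ be the space of ordered triples of distinct points of $S$. The Möbius group acts simply transitively on $T$. We may thus identify $T$ with $\mathrm{PSL}(2,\mathbb C)$, with Möbius maps acting by left multiplication, and its double cover $\hat T$ with $\mathrm{SL}(2,\mathbb C)$.

An isotopy of $S$ starting at the identity induces an isotopy of $T$, which lifts uniquely to an isotopy of $\hat T$ starting at the identity. In this way $\widetilde{\mathrm{Homeo}}_0(S)$ acts on $\hat T$. Through $\hat\theta$, we obtain an action of $\Pi$ on $\hat T$ covering its action on $T$.

**Proof of Proposition 4.1:** Give $Y$ a smooth structure and a Riemannian metric for which $w_\pm$ are isometric coordinates near $C_\pm$. The curves $C_\pm$ are then closed geodesics of length $1$. We do not require $\varphi$ to be smooth.

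For $\xi$ in the unit tangent bundle $U\tilde Y_0$, put
$$F(\xi)=\big(\varphi(\eta_\xi(0)),\ \varphi(\eta_\xi(\epsilon)),\ \varphi(\eta_\xi(2\epsilon))\big),$$
where $\eta_\xi$ is the geodesic with initial velocity $\xi$. Since $Y_0$ is compact and $\varphi$ is equivariant and locally injective, for small $\epsilon>0$ this defines a continuous equivariant map $F:U\tilde Y_0\to T$. Pulling $\hat T$ back by $F$ and dividing by $\Pi$ gives a double cover of $UY_0$. Let
$$\mu:H_1(UY_0;\mathbb Z_2)\to\{1,-1\}$$
be its monodromy, and let $\dot C_\pm$ be the loop of velocity vectors of $C_\pm$.

We first compute $\mu(\dot C_\pm)$. Put $E(t)=\operatorname{diag}(e^{t/2},e^{-t/2})$. The action of $c$ on $\hat T$ covers that of $\gamma$ on $T$, so it is left multiplication by $\delta E(1)$ for some sign $\delta$. Let $\xi_s$, $0\leq s\leq1$, be the velocity of $\tilde C_\pm$ over one period, so that $\xi_1=c\,\xi_0$. By (1),
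$$F(\xi_s)=e^{s\tau_\pm}F(\xi_0).$$
If $B\in\hat T$ lies over $F(\xi_0)$, this path lifts to $s\mapsto E(s\tau_\pm)B$, which ends at
$$E(\tau_\pm)B=(-1)^{n_\pm}E(1)B=\delta(-1)^{n_\pm}\,(c\cdot B).$$
Hence $\mu(\dot C_\pm)=\delta(-1)^{n_\pm}$.

Now extend the velocity fields of $C_+$ and $C_-$ to a vector field on $Y_0$ with non-degenerate zeros. Since $\chi(Y_0)$ is even, the Poincaré–Hopf theorem shows that the number of zeros is even. Delete a small disc about each zero and normalise the field. The result is a surface in $UY_0$ whose boundary consists of $\dot C_+$, $\dot C_-$ and an even number of loops, each homologous modulo $2$ to a fibre. Thus $\dot C_+$ and $\dot C_-$ are homologous modulo $2$, and so $(-1)^{n_+}=(-1)^{n_-}$. $\square$

### *4.3 Joining the Ends.*

**Proof of Proposition 4.2:** Write $\tau=\tau_+=\tau_-$. For any integer $k$, the coordinate $w_-'=w_-+2\pi ik/\tau$ still satisfies (1). Since $\operatorname{Re}\tau=1$, it maps $\tilde C_-$ onto the horizontal line at height
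$$R'=-R+2\pi k/|\tau|^2.$$
Choose $k$ so large that $R'>R$.

Identify $\tilde A$ with $\mathbb R\times[0,1]$ in such a way that $c(s,t)=(s+1,t)$ and $\tilde C_+=\{t=0\}$. Define
$$w(s,t)=(1-t)\,w_+(s,0)+t\,w_-'(s,1).$$
The real parts of $w_+(\cdot,0)$ and $w_-'(\cdot,1)$ are homeomorphisms of $\mathbb R$ commuting with the unit translation, so they are increasing. Consequently $w$ is a homeomorphism of $\tilde A$ onto the strip $\{R\leq\operatorname{Im}w\leq R'\}$, and $w\circ c=w+1$.

The collar $\tilde N_+\cap\tilde Y_0$ is sent by $w_+$ onto $\{R-1<\operatorname{Im}w\leq R\}$. The collar $\tilde N_-\cap\tilde Y_0$ is sent by $w_-'$ onto $\{R'\leq\operatorname{Im}w<R'+1\}$. These two maps therefore extend $w$ to a homeomorphism from a neighbourhood of $\tilde A$ onto an open strip.

On this neighbourhood, $z^{-1}\circ\exp(\tau w)$ is a local homeomorphism into $S$ which intertwines $c$ with $\gamma$. By (1), it agrees with $\varphi$ on both collars. We use it to extend $\varphi|_{\tilde Y_0}$ across $\tilde A$. The lifts of $A$ are disjoint and the stabiliser of $\tilde A$ is $\langle c\rangle$, so equivariance extends the map across all the other lifts. $\square$

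### *4.4 Existence of the Plateau Problem.*

**Proof of Theorem 1.3:** Let $m_+$ and $m_-$ be as in Lemma 3.2. By Proposition 4.1, they have the same parity. Lemma 3.2 therefore provides a map of type $(n,n)$ with $n=\max(m_+,m_-)$, and Proposition 4.2 turns it into a $\theta$-equivariant Plateau problem. $\square$

**Remark:** The lifting served only to ensure that $\theta(\Pi)$ preserves orientation and that its action on $T$ lifts to $\hat T$. The first property implies the second, by an argument well known for hyperbolic manifolds (see [4]). After passing to the orientation cover if necessary, $M$ is orientable, and hence parallelisable by Stiefel's theorem. The endpoints of the three geodesic rays tangent to a frame field define a $\pi_1(M)$-equivariant map $\tilde M\to T$, which has a lift $\sigma:\tilde M\to\hat T$. Each $\alpha\in\pi_1(M)$ has exactly one lift $\hat\alpha$ to $\hat T$ satisfying $\hat\alpha\circ\sigma=\sigma\circ\alpha$, and by uniqueness these lifts form an action. The proof above thus applies to every non-elementary $\theta$ whose image preserves orientation.

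## 5 - Bibliography.

[1] Allegretti D. G. L., Bridgeland T., The monodromy of meromorphic projective structures, *Trans. Amer. Math. Soc.* **373** (2020), 6321–6367

[2] Baba S., $2\pi$-grafting and complex projective structures with generic holonomy, arXiv:1307.2310

[3] Ballmann W., Gromov M., Schroeder V., *Manifolds of nonpositive curvature*, Progress in Mathematics **61**, Birkhäuser, Boston (1985)

[4] Culler M., Lifting representations to covering groups, *Adv. Math.* **59** (1986), 64–70

[5] Faraco G., Gupta S., Monodromy of Schwarzian equations with regular singularities, arXiv:2109.04044

[6] Fock V., Goncharov A., Moduli spaces of local systems and higher Teichmüller theory, *Publ. Math. IHÉS* **103** (2006), 1–211

[7] Gallo D., Kapovich M., Marden A., The monodromy groups of Schwarzian equations on closed Riemann surfaces, *Ann. of Math.* **151** (2000), 625–704

[8] Goldman W. M., Projective structures with Fuchsian holonomy, *J. Diff. Geom.* **25** (1987), 297–326

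[9] Gupta S., Monodromy groups of $\mathbb C\mathrm P^1$-structures on punctured surfaces, arXiv:1909.10771

[10] Johnson D., Spin structures and quadratic forms on surfaces, *J. London Math. Soc.* **22** (1980), 365–373

[11] Smith G., Equivariant Plateau problems, arXiv:math/0602271
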